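\documentclass[a4paper, UKenglish]{lipics-v2021}

\usepackage{amsmath, amssymb}
\theoremstyle{claimstyle}
\newtheorem{algstep}{Step}
\newcommand{\br}{\operatorname{br}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Approximating Subset Feedback Vertex Set within a Factor of \texorpdfstring{$5/2$}{5/2}}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating SFVS within a Factor of 5/2}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Approximation algorithms analysis}
\keywords{Subset feedback vertex set, approximation algorithms, integrality gap, chordal graphs}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
In the \textsc{Subset Feedback Vertex Set} problem (\textsc{SFVS}), we are given a graph and a set $T$ of terminals, and we seek a smallest vertex set that meets every cycle through a terminal.
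The case in which all vertices are terminals is \textsc{Feedback Vertex Set}, which has had a $2$-approximation since the 1990s.
For \textsc{SFVS}, the best published ratio is $8$, due to Even, Naor, and Zosin (FOCS 1996), while the known lower bound is $2$.
In this paper, we give a deterministic polynomial-time $5/2$-approximation for \textsc{SFVS} with unit weights in general graphs.
The guarantee holds against a natural linear relaxation, whose integrality gap therefore lies between $2$ and $5/2$.
In chordal graphs we obtain the ratio $2$, even with weights, which matches the lower bound.
The main algorithm combines a hyperforest decomposition with a random ordering, and it charges the resulting solution to a single density inequality.
\end{abstract}

\section{Introduction}

\textsc{Feedback Vertex Set} (\textsc{FVS}) asks for a smallest set of vertices that meets all cycles of a graph.
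It is one of the classical NP-hard problems~\cite{Karp}, and its approximability is well understood.
Bafna, Berman, and Fujito~\cite{BBF} and Becker and Geiger~\cite{BG} found $2$-approximation algorithms.
Chudak et al.~\cite{CGHW} explained them by the primal-dual method, using what are now called the strong density inequalities.
Recently, Chandrasekaran, Chekuri, and Kulkarni~\cite{CCK} obtained the same ratio by iterative rounding.
Since \textsc{FVS} generalizes \textsc{Vertex Cover}, no smaller constant is possible under the Unique Games Conjecture~\cite{KR}, and a recent preprint~\cite{OAI} derives the same threshold from $\mathrm{P} \neq \mathrm{NP}$.

In \textsc{Subset Feedback Vertex Set} (\textsc{SFVS}), only the cycles through a given terminal set $T$ have to be met.
The graph left by a solution may then be dense, which defeats the counting arguments used for \textsc{FVS}.
Even, Naor, Schieber, and Zosin~\cite{ENSZ} gave a logarithmic approximation, as well as a $2$-approximation for the variant that deletes edges.
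Even, Naor, and Zosin~\cite{ENZ} then gave an $8$-approximation based on a relaxed multicommodity flow.
Chekuri and Madan~\cite{CM} introduced a linear relaxation with integrality gap at most $13$, and its gap was later shown to be $2$ in the special case of \textsc{FVS}~\cite{CCFKW}.
These results allow vertex weights, but we know of no better published ratio for unit weights.
In September 2026, the authors of~\cite{CCK} still recorded $2$ and $8$ as the best bounds, and they named the improvement of the latter as a motivation for their work.

The parameterized study of \textsc{SFVS} has concentrated on unit weights.
The problem is fixed-parameter tractable in the solution size $k$~\cite{CPPW} and has a randomized polynomial kernel~\cite{HK}.
In chordal graphs, Philip et al.~\cite{PRST} solved it in $\mathcal{O}^{*}(2^{k})$ time and Bai and Xiao~\cite{BX} in $\mathcal{O}^{*}(1.8192^{k})$ time.
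Bai and Xiao also asked how far the running time for general graphs can be brought towards that for chordal graphs.
We compare the two classes with respect to polynomial-time approximation, and we show that their best ratios differ by at most $1/2$ under the hardness assumptions above.

\paragraph*{Contributions and Techniques.}
Unless weights are mentioned, \textsc{SFVS} means the problem with unit weights, in which terminals may be deleted, as in~\cite{BX,CPPW,HK}.
We prove the following.
\begin{enumerate}[1.]
\item \textsc{SFVS} in general graphs has a deterministic polynomial-time $5/2$-approximation (Theorem~\ref{thm:main}).
\item The guarantee is relative to a linear relaxation.
It consists of the strong density inequalities of~\cite{CGHW}, in the edge-subset form of~\cite{CCK}, imposed on the subgraphs all of whose cycles contain a terminal.
Its integrality gap lies between $2$ and $5/2$.
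We do not solve this relaxation, but use the round-or-cut method~\cite{CFLP}, as was done for \textsc{FVS} in~\cite{CCK}.
\item Rounding at one threshold already gives the ratio $3$ (Remark~\ref{rem:three}).
To get below $3$, we isolate small regions of the graph by deleting their neighbours.
Regions with one neighbour are handled by a random ordering, as in the Caro--Wei bound~\cite{Caro,Wei}.
Regions with several neighbours need correlated deletions.
Using hyperforests~\cite{Lovasz}, we show that wherever such correlation is needed, the graph contains a cheap tree whose inequality pays for it.
\item In chordal graphs, a short local-ratio argument gives the ratio $2$, even with weights (Theorem~\ref{thm:chordal}).
\end{enumerate}
We do not reach the ratio $2$ in general graphs, and the $5/2$-approximation does not cover arbitrary weights.

\section{Preliminaries}

\subsection{Graphs}

Graphs are simple and undirected unless we call them multigraphs.
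For a vertex set $R$, we write $N(R)$ for the set of vertices outside $R$ that have a neighbour in $R$.
For a vector $x$ indexed by the vertices, we put $x(R) = \sum_{v \in R} x_{v}$, and we use the same notation for the vertex set of a subgraph.
We identify a connected component with its vertex set.

\subsection{Subset Feedback Vertex Set and Special Edges}

We work with a graph $G = (V, E)$ and a set $S \subseteq E$ of \emph{special edges}.
An \emph{$S$-cycle} is a cycle that contains a special edge.
A \emph{solution} to $(G, S)$ is a set of vertices that meets every $S$-cycle.
If $S$ consists of the edges incident with $T$, then the $S$-cycles are exactly the cycles through $T$.
So it suffices to approximate the smallest solution to $(G, S)$.

\subsection{The Linear Relaxation}

A connected subgraph $H$ of $G$ with at least one edge is \emph{admissible} if every cycle of $H$ is an $S$-cycle.
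Its \emph{density inequality} is
\begin{equation}\label{eq:density}
\sum_{v \in V(H)} (\deg_{H}(v) - 1)\, x_{v} \;\geq\; |E(H)| - |V(H)| + 1 .
\end{equation}
In particular, every $S$-cycle $C$ is admissible, and its inequality is $x(C) \geq 1$.
Let $\mathrm{LP}(G, S)$ be the minimum of $x(V)$ over all $x \in [0,1]^{V}$ that satisfy every density inequality.

\begin{lemma}\label{lem:valid}
The characteristic vector of a solution $X$ satisfies every density inequality.
\end{lemma}

\begin{proof}
Let $H$ be admissible and $X' = X \cap V(H)$.
If $X' = V(H)$, the left side of~\eqref{eq:density} is $2|E(H)| - |V(H)|$, which suffices since $|E(H)| \geq 1$.
Otherwise $H - X'$ is a non-empty forest, so $|E(H)| \leq \sum_{v \in X'} \deg_{H}(v) + |V(H)| - |X'| - 1$.
This is~\eqref{eq:density}.
\end{proof}

To \emph{round} an instance $(G, S, x)$, where $x \in [0,1]^{V}$ is rational, is to output either a solution of size at most $\frac{5}{2} x(V)$ or a density inequality that $x$ violates.
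Our task is to round every instance in polynomial time.

\section{Hyperforests and the Layered Decomposition}\label{sec:hyper}

This section supplies the tool that decides which vertices are deleted together.
Let $B$ be a finite set, and let $\cR$ be a finite family in which each member $R$ has a set $N(R) \subseteq B$ with $|N(R)| \geq 2$.
Different members may have the same set.
For $\cA \subseteq \cR$, let $N(\cA)$ be the union of the sets of its members.

\begin{definition}[Hyperforests]
A family $\cC \subseteq \cR$ is a \emph{hyperforest} if $|N(\cA)| \geq |\cA| + 1$ for every non-empty $\cA \subseteq \cC$.
\end{definition}

The next lemma is due to Lov\'asz~\cite{Lovasz}.
We include a proof to make the algorithm explicit.

\begin{lemma}\label{lem:lovasz}
One can test in polynomial time whether $\cC$ is a hyperforest.
If it is, one can choose in polynomial time a pair $\varphi(R) \subseteq N(R)$ for each $R \in \cC$, such that the pairs are distinct and form the edges of a forest on $B$.
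\end{lemma}

\begin{proof}
By Hall's theorem, $\cC$ is a hyperforest if and only if, for every $v \in B$, the sets $N(R) \setminus \{v\}$ with $R \in \cC$ have distinct representatives.
This gives the test.

For a hyperforest, choose distinct representatives $v_{R} \in N(R)$.
We process the members one by one.
Let $\cA \neq \varnothing$ be the unprocessed members.
Since $|N(\cA)| > |\cA|$, some $R \in \cA$ has an element $u \in N(R)$ that represents no member of $\cA$.
Put $\varphi(R) = \{u, v_{R}\}$.
No earlier pair contains $v_{R}$, so the pairs remain a forest.
\end{proof}

\begin{lemma}\label{lem:layers}
Suppose that each $R \in \cR$ has a rational demand $d(R) \in [0,1]$.
In polynomial time one can compute a family $\cC \subseteq \cR$, a forest $\Phi$ on $B$ with one edge $\varphi(R) \subseteq N(R)$ for each $R \in \cC$, and families $\cC_{\theta} \subseteq \cC$ for $\theta \in [0,1)$ that change only when $\theta$ is a demand.
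With $W_{\theta} = N(\cC_{\theta})$, they satisfy the following.
\begin{enumerate}[\textup{(}a\textup{)}]
\item Every $R \in \cC_{\theta}$ has $d(R) > \theta$.
\item Every vertex of $W_{\theta}$ lies in $\varphi(R)$ for some $R \in \cC_{\theta}$. In particular, $|W_{\theta}| \leq 2 |\cC_{\theta}|$.
\item If $R \in \cR \setminus \cC$, then no vertex of $N(R)$ is isolated in $\Phi$, and $N(R) \subseteq W_{\theta}$ for all $\theta < d(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scan $\cR$ in non-increasing order of demand, and add a member to $\cC$ whenever $\cC$ remains a hyperforest.
At the end, obtain $\Phi$ from Lemma~\ref{lem:lovasz}.

When a member $R$ is rejected, compute a minimal subfamily $\cA(R)$ of the current $\cC$ such that $\cA(R) \cup \{R\}$ is not a hyperforest.
It is non-empty because $|N(R)| \geq 2$.
By minimality, $|N(\cA(R)) \cup N(R)| \leq |\cA(R)| + 1$.
Since $\cA(R)$ is a hyperforest, $N(\cA(R))$ has exactly $|\cA(R)| + 1$ elements and contains $N(R)$.
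Hence the $|\cA(R)|$ edges of $\Phi$ that belong to $\cA(R)$ form a spanning tree of $N(\cA(R))$.

Let $\cC_{\theta}$ be the union of the families $\cA(R)$ over the rejected $R$ with $d(R) > \theta$.
The scanning order gives (a), and the spanning trees give (b) and (c).
\end{proof}

\section{Algorithms for \textsc{SFVS} in General Graphs}

\subsection{Good Instances}

We first reduce the rounding problem to a restricted form.

\begin{definition}[Good Instances]
An instance $(G, S, x)$ is \emph{good} if
\begin{enumerate}[\textup{(}i\textup{)}]
\item $S \neq \varnothing$ and $G - S$ is connected;
\item $x_{v} < 2/5$ for every vertex $v$; and
\item $x(C) \geq 1$ for every $S$-cycle $C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
If good instances can be rounded in polynomial time, then so can all instances.
\end{lemma}

\begin{proof}
Condition (iii) is tested by shortest-path computations, and a failure gives a violated inequality.
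Put the set $X_{0} = \{ v : x_{v} \geq 2/5 \}$ into the solution.
It satisfies $|X_{0}| \leq \frac{5}{2} x(X_{0})$.

Let $G'$ be a component of $G - X_{0}$.
Choose a maximal set $S' \subseteq S \cap E(G')$ such that $G' - S'$ is connected.
By maximality, each special edge in $G' - S'$ is a bridge of $G' - S'$.
Thus the $S$-cycles of $G'$ are exactly its $S'$-cycles.
If $S' = \varnothing$, there is nothing to do in $G'$.
Otherwise $(G', S', x)$ is good, and its density inequalities are density inequalities of $(G, S)$.
Round all these good instances.
Either one of them returns a violated inequality, or the union of their solutions with $X_{0}$ is a solution of size at most $\frac{5}{2} x(V)$.
\end{proof}

From now on, $(G, S, x)$ is a good instance.
Construct a graph $\hat{G}$ from $G - S$ as follows.
For each special edge $uv$, attach a new vertex of degree one to $u$ and another one to $v$.
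We call them the two \emph{stubs} of $uv$ and give them $x$-value $0$.
The graph $\hat{G}$ is connected and has $2|S|$ stubs.
In the rest of this section, neighbourhoods are taken in $\hat{G}$.

For a forest $F$ in $\hat{G}$, define its \emph{branching cost} by
\[
\br(F) = \sum_{v \in V(F)} (\deg_{F}(v) - 2)\, x_{v} .
\]
We will use two operations on $F$.
If we join two components of $F$ by a path whose inner vertices avoid $F$, then $\br(F)$ grows by the $x$-values of the two endpoints.
To \emph{attach} a new stub $t$ along a path from $t$ to $F$ is to add the part of this path up to its first vertex $p$ in $F$.
Then $\br(F)$ grows by $x_{p}$.

\begin{lemma}\label{lem:tree}
Let $\Theta$ be a tree in $\hat{G}$ that contains all stubs.
Then either
\begin{equation}\label{eq:tree}
|S| \leq x(V) + \br(\Theta),
\end{equation}
or $\Theta$ yields a violated density inequality.
\end{lemma}

\begin{proof}
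Remove the stubs from $\Theta$ and add the edges of $S$.
The resulting graph $H$ is a tree plus $|S|$ special edges, so it is admissible and the right side of~\eqref{eq:density} is $|S|$.
Every vertex of $H$ has the same degree as in $\Theta$.
Hence the left side is $x(\Theta) + \br(\Theta) \leq x(V) + \br(\Theta)$.
\end{proof}

\begin{remark}\label{rem:three}
Suppose that we had used the threshold $1/3$ in place of $2/5$.
Starting from one stub and attaching the others gives a tree with $\br(\Theta) \leq 2|S|/3$.
Then~\eqref{eq:tree} says that $|S| \leq 3 x(V)$, so deleting one endpoint of each special edge gives the ratio $3$.
The vertices with values around $1/3$ are the ones that need a new idea.
\end{remark}

\subsection{Regions and Their Properties}

A vertex $v$ of $\hat{G}$ is \emph{light} if $x_{v} \leq 1/5$.
A \emph{core} is a component of the subgraph induced by the light vertices that contains a stub.
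The first step of the algorithm disposes of an easy case.

\begin{algstep}\label{step:onecore}
If there is only one core, build a tree $\Theta$ by starting from one stub and attaching all other stubs along paths in the core.
If~\eqref{eq:tree} fails, return the violated inequality.
Otherwise return one endpoint of each special edge.
\end{algstep}

Here $\br(\Theta) \leq 2|S|/5$, so~\eqref{eq:tree} gives $|S| \leq \frac{5}{3} x(V)$ and the step is correct.
We now assume that there are at least two cores.

Fix a linear order $\prec$ on $V(\hat{G})$ along which $x$ is non-decreasing.
Let $K(v)$ be the component containing $v$ in the subgraph induced by $\{ u : u \preceq v \}$.
If $u \preceq v$ and $K(u)$ meets $K(v)$, then $K(u) \subseteq K(v)$.
So any two of these sets are nested or disjoint.
Every core is such a set, namely $K(v)$ for its last vertex $v$.

\begin{definition}[Regions]
The \emph{region} of a core is the largest set $K(v)$ that contains this core and no other core.
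For a region $R$, let $a(R)$ be the first vertex of $N(R)$, and put
\[
b(R) = x_{a(R)} \qquad \text{and} \qquad h(R) = \max_{v \in R} x_{v} .
\]
Let $B$ be the union of the sets $N(R)$ over all regions $R$.
\end{definition}

A region is disjoint from the other cores, so its stubs are those of its own core.
Its neighbourhood is non-empty because $\hat{G}$ is connected.

\begin{lemma}\label{lem:regions}
The regions have the following properties.
\begin{enumerate}[\textup{(}a\textup{)}]
\item They are pairwise disjoint and disjoint from $B$, and no vertex of $B$ is light.
\item Every vertex of $R$ precedes every vertex of $N(R)$. In particular, $h(R) \leq b(R) < 2/5$.
\item The set $K(a(R))$ contains $R$ and another region $R'$, and $a(R') \preceq a(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two intersecting regions would be nested, and the larger one would contain two cores.
Let $R = K(v)$ and $u \in N(R)$.
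Then $v \prec u$, which proves (b), and $R \subsetneq K(u)$.
If $u$ belonged to a region, that region would contain $K(u)$ and hence $R$, which is impossible.
If $u$ were light, $K(u)$ would be a connected set of light vertices strictly containing a core, which is also impossible.
This proves (a).

By the maximality of $R$, the set $K(a(R))$ contains a second core.
Let $R'$ be its region.
The sets $R'$ and $K(a(R))$ are nested and $a(R) \notin R'$, so $R' \subsetneq K(a(R))$.
Since $K(a(R))$ is connected, it contains a vertex of $N(R')$.
Hence $a(R') \preceq a(R)$.
\end{proof}

If we delete $N(R)$, we may keep one special edge at $R$ for free.
We choose these edges in advance so that they cannot form a cycle.
Let $\Gamma$ be the multigraph on the regions in which each special edge joins the regions of its two stubs.
Choose a rooted spanning tree in each component of $\Gamma$.
Each region $R$ receives a \emph{main stub} $t_{R} \in R$ as follows.
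\begin{itemize}
\item If $R$ is not a root, $t_{R}$ is the stub in $R$ of the edge to its parent.
\item If $R$ is a root with a child, choose one child $R'$ and call it the \emph{mate} of $R$.
Let $t_{R}$ be the other stub of the edge of $t_{R'}$.
If $N(R) = N(R')$ and this set is a single vertex, we call $R$ \emph{exempt}.
\item If $R$ is a root without children, $t_{R}$ is any stub of $R$, and we call $R$ \emph{exempt}.
\end{itemize}
All other stubs are \emph{spare}.
A region that is not exempt is \emph{private} if $|N(R)| = 1$ and \emph{shared} if $|N(R)| \geq 2$.
For $v \in B$, let $j_{v}$ be the number of private regions whose neighbour is $v$.

\begin{lemma}\label{lem:exempt}
An exempt region, together with its mate if it has one, has total $x$-value at least $3/5$.
The mate of an exempt region is private.
\end{lemma}

\begin{proof}
If an exempt region $R$ has no child, then both stubs of the edge of $t_{R}$ lie in $R$.
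A path between them in $R$ gives an $S$-cycle, so $x(R) \geq 1$.
If $R$ has a mate $R'$ and $N(R) = N(R') = \{v\}$, then a path from $t_{R}$ to $t_{R'}$ in $R \cup R' \cup \{v\}$ gives an $S$-cycle.
Thus $x(R) + x(R') \geq 1 - x_{v} > 3/5$.
The mate is not a root, so it is not exempt, and it has one neighbour.
\end{proof}

\subsection{An Algorithm for Good Instances}

We give a randomized algorithm here and derandomize it in Lemma~\ref{lem:derandom}.

\begin{algstep}\label{step:layers}
Apply Lemma~\ref{lem:layers} to the shared regions and their neighbourhoods, with the demands
\[
d(R) = \max \Bigl\{ 0,\; \frac{10\, b(R) - 2 - 5\, h(R)}{3} \Bigr\} .
\]
\end{algstep}

The demands are smaller than $2/3$.
We call the regions in $\cC$ \emph{connectors}, and we let $\cL$ be the family of private and shared regions that are not connectors.
A vertex $v \in B$ is \emph{lone} if it is isolated in $\Phi$ and $j_{v} \leq 1$.
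The components of $\Phi$ other than the lone vertices are called \emph{blocks}.
For a block $Q$, put $M_{Q} = \max_{v \in Q} x_{v}$.

\begin{lemma}\label{lem:cheap}
Let $n_{\mathrm{s}}$ be the number of spare stubs and $n_{\mathrm{e}}$ the number of exempt regions.
In polynomial time one can construct a tree $\Theta$ in $\hat{G}$ that contains all stubs and satisfies
\begin{equation}\label{eq:cheap}
\br(\Theta) \leq \frac{n_{\mathrm{s}}}{5} + \frac{2 n_{\mathrm{e}}}{5} + \sum_{R \in \cL} b(R) + \sum_{R \in \cC} h(R) + \sum_{Q \text{ block}} \Bigl( \frac{2}{5} + (|Q| - 1) M_{Q} - x(Q) \Bigr) .
\end{equation}
\end{lemma}

\begin{proof}
We first build a tree $P_{Q}$ for each block $Q$, starting from the vertices of $Q$.
For each edge $\varphi(R) = uv$ of $\Phi$ inside $Q$, add a path from $u$ to $v$ that has at least one inner vertex and has all its inner vertices in $R$.
Then attach $t_{R}$ to this path within $R$.
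This creates one vertex of degree three in $R$.
For each $R \in \cL$ with $a(R) \in Q$, add a path from $t_{R}$ to $a(R)$ whose other vertices lie in $R$.
By Lemma~\ref{lem:regions}(a), the graphs $P_{Q}$ are disjoint trees.
By Lemma~\ref{lem:regions}(b), all vertices of $P_{Q}$ have $x$-value at most $M_{Q}$.

Root the tree $\Phi[Q]$ at a vertex of value $M_{Q}$, and split each edge into its child end and its parent end.
This gives
\[
\sum_{uv \in E(\Phi[Q])} (x_{u} + x_{v}) \leq \bigl( x(Q) - M_{Q} \bigr) + (|Q| - 1) M_{Q} .
\]
The vertices of $Q$ contribute to $\br(P_{Q})$ this sum, plus $b(R)$ for each added $R \in \cL$, minus $2x(Q)$.
Each connector contributes at most $h(R)$.
Therefore
\begin{equation}\label{eq:piece}
\br(P_{Q}) + M_{Q} \leq \sum_{R \in \cL,\; a(R) \in Q} b(R) + \sum_{R \in \cC,\; \varphi(R) \subseteq Q} h(R) + (|Q| - 1) M_{Q} - x(Q) .
\end{equation}
We now assemble $\Theta$ in four phases.

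\textbf{Phase 1: blocks.}
Start with one tree $P_{Q}$, if there is any.
Repeatedly join the current tree to the union of the remaining trees by a shortest path.
Joining $P_{Q}$ costs at most $2/5 + M_{Q}$ in addition to $\br(P_{Q})$.
By~\eqref{eq:piece}, the cost so far is covered by the corresponding terms of~\eqref{eq:cheap}.
By Lemma~\ref{lem:layers}(c), the tree now contains the main stubs of all shared regions.
It also contains the main stubs of all private regions whose neighbour is not lone.

\textbf{Phase 2: exempt regions.}
Attach the main stub of each exempt region along any path, at cost at most $2/5$.
If the tree is still empty, the first such stub starts it at cost $0$.

\textbf{Phase 3: lone vertices.}
Consider the private regions $R$ for which $a(R)$ is lone, in increasing order of $a(R)$.
Let $R'$ be the region from Lemma~\ref{lem:regions}(c).
We claim that $t_{R'}$ is already in the tree.
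This is clear unless $R'$ is private and $a(R')$ is lone.
In that case $a(R') \neq a(R)$, because a lone vertex has at most one private region.
Hence $a(R') \prec a(R)$, and $R'$ was considered earlier.
Attach $t_{R}$ along a path to $t_{R'}$ inside $K(a(R))$.
This costs at most $b(R)$.

\textbf{Phase 4: spare stubs.}
Attach each spare stub along a path in its core to the main stub of its region.
This costs at most $1/5$.

Summing the costs gives~\eqref{eq:cheap}.
\end{proof}

\begin{algstep}\label{step:cut}
Construct the tree $\Theta$ of Lemma~\ref{lem:cheap}.
If~\eqref{eq:tree} fails, return the violated inequality.
\end{algstep}

For the last step, we partition the stubs into \emph{groups}.
For each $v \in B$ with $j_{v} \geq 1$, the main stubs of the private regions of $v$ form the \emph{group of $v$}.
Every other stub forms a group by itself.
The two stubs of a special edge lie in different groups.
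Indeed, if both are main stubs, they belong to a root and its mate, and if these regions have the same single neighbour, then the root is exempt.

\begin{algstep}\label{step:round}
Choose $\theta \in [0,1)$ uniformly and, independently, a uniformly random order of the groups.
For each special edge, \emph{charge} the stub whose group comes later.
Let $Z$ consist of $W_{\theta}$ and all $v \in B$ whose group contains a charged stub.
Call a special edge \emph{settled} if its charged stub is the main stub of
\begin{itemize}
\item a private region; or
\item a shared region $R$ with $N(R) \subseteq W_{\theta}$.
\end{itemize}
Return $Z$ together with one endpoint of each unsettled special edge.
\end{algstep}

\begin{lemma}\label{lem:feasible}
Step~\ref{step:round} always returns a solution.
\end{lemma}

\begin{proof}
Suppose that an $S$-cycle avoids the returned set.
Its special edges $e_{1}, \ldots, e_{k}$ are all settled.
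Removing them splits the cycle into $k$ paths, some of which may be single vertices.
Extend each path by the two corresponding stubs, so that it becomes a path of $\hat{G} - Z$.

The charged stub of $e_{i}$ is the main stub of a non-exempt region $R_{i}$ with $N(R_{i}) \subseteq Z$.
So $R_{i}$ is a component of $\hat{G} - Z$, and it contains one of the $k$ paths.
The regions $R_{1}, \ldots, R_{k}$ are distinct, since each region has only one main stub.
Hence the $k$ paths lie in $k$ different regions, and $e_{1}, \ldots, e_{k}$ form a cycle in $\Gamma$ (a loop if $k = 1$).
But the edge of the main stub of a non-exempt region belongs to the chosen spanning forest of $\Gamma$, a contradiction.
\end{proof}

\subsection{The Size of the Solution}

Let $Y$ be $|Z|$ plus the number of unsettled special edges.
The returned solution has size at most $Y$.
We first consider the vertices of $B$.
Put
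\[
p_{v} = \Pr[v \in W_{\theta}], \qquad
\gamma_{v} = \frac{5}{2} x_{v} + \frac{5}{6} j_{v} (1 - 2 x_{v}) - \frac{2}{3}, \qquad
\delta(y) = \frac{1}{3} - \frac{5}{6} y .
\]
The function $\delta$ is decreasing and non-negative on $[0, 2/5]$.

\begin{lemma}\label{lem:vertex}
Every $v \in B$ satisfies $\Pr[v \in Z] \leq \gamma_{v} + p_{v}/2 + \delta(x_{v})$.
If $j_{v} \geq 2$, then $\Pr[v \in Z] \leq \gamma_{v} + p_{v}/2$.
\end{lemma}

\begin{proof}
Write $j = j_{v}$ and $p = p_{v}$.
The group of $v$ has no charged stub if it precedes the at most $j$ groups that contain the opposite stubs.
This has probability at least $1/(j+1)$ and is independent of $\theta$.
Thus, also when $j = 0$,
\[
\Pr[v \in Z] \leq \frac{j + p}{j + 1} .
\]

\textbf{Case 1: $j = 0$.}
If $v \in W_{\theta}$, then $v \in N(R)$ for some $R \in \cC_{\theta}$.
By Lemma~\ref{lem:layers}(a), we have $\theta < d(R) \leq (10\, b(R) - 2)/3 \leq (10 x_{v} - 2)/3$.
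The last bound is positive because $v$ is not light, so $p/2 \leq (5 x_{v} - 1)/3$.
Hence
\[
p - \gamma_{v} \leq \frac{p}{2} + \frac{5 x_{v} - 1}{3} - \frac{5}{2} x_{v} + \frac{2}{3} = \frac{p}{2} + \delta(x_{v}) .
\]

\textbf{Case 2: $j = 1$.}
Here $\gamma_{v} = \frac{5}{6} x_{v} + \frac{1}{6}$, so $\frac{1 + p}{2} - \gamma_{v} = \frac{p}{2} + \delta(x_{v})$.

\textbf{Case 3: $j \geq 2$.}
Now $\gamma_{v}$ decreases in $x_{v}$, and $x_{v} < 2/5$ gives $\gamma_{v} \geq (j + 2)/6$.
The inequality $j/(j+1) \leq (j+2)/6$ is equivalent to $(j-1)(j-2) \geq 0$.
Hence $\Pr[v \in Z] \leq \gamma_{v} + p/(j+1) \leq \gamma_{v} + p/2$.
\end{proof}

\begin{lemma}\label{lem:size}
If the algorithm reaches Step~\ref{step:round}, then $\mathbb{E}[Y] \leq \frac{5}{2} x(V)$.
\end{lemma}

\begin{proof}
Since~\eqref{eq:tree} holds, we have
\[
\Lambda := \frac{5}{6} x(V) + \frac{5}{6} \cdot 2|S| - \frac{5}{3} \br(\Theta) \leq \frac{5}{2} x(V) .
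\]
We show that $\mathbb{E}[Y] \leq \Lambda$.
Regard $\Lambda$ as a supply of credit.
Each vertex $v$ provides $\frac{5}{6} x_{v}$, each stub provides $\frac{5}{6}$, and we subtract $\frac{5}{3}$ times each term of~\eqref{eq:cheap}.
The cost of an unsettled edge is assigned to its charged stub.
Every stub is charged with probability $1/2$, independently of $\theta$, and main stubs of private regions have no cost.
The following six accounts use disjoint parts of the credit and include all costs and all terms of~\eqref{eq:cheap}.

\textbf{A spare stub.}
Its credit is $\frac{5}{6} - \frac{5}{3} \cdot \frac{1}{5} = \frac{1}{2}$, which equals its expected cost.

\textbf{An exempt region.}
We use the credit of its main stub and the credit provided by the $x$-values in the region and its mate.
By Lemma~\ref{lem:exempt}, this leaves at least $\frac{5}{6} + \frac{5}{6} \cdot \frac{3}{5} - \frac{5}{3} \cdot \frac{2}{5} = \frac{2}{3}$.
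The expected cost is $\frac{1}{2}$.
The mate is private, and no other account uses the $x$-values in a private region.

\textbf{A shared region $R \in \cL$.}
Since $x(R) \geq h(R)$, its credit is at least $\frac{5}{6} + \frac{5}{6} h(R) - \frac{5}{3} b(R)$.
By Lemma~\ref{lem:layers}(c), the expected cost of $t_{R}$ is at most $(1 - d(R))/2$.
By the definition of $d(R)$, this is at most the credit.

\textbf{A lone vertex $v$, with its private region if it has one.}
By Lemma~\ref{lem:layers}(b), we have $p_{v} = 0$.
If $j_{v} = 0$, there is no cost.
If $j_{v} = 1$, the expected cost is $\frac{1}{2}$, and the credit is $\frac{5}{6} x_{v} + \frac{5}{6} - \frac{5}{3} x_{v} > \frac{1}{2}$.

\textbf{A connector $R$.}
Its credit is at least $\frac{5}{6} + \frac{5}{6} h(R) - \frac{5}{3} h(R)$.
Let $g_{R} = \Pr[R \in \cC_{\theta}]$.
The expected cost of $t_{R}$ is at most $(1 - g_{R})/2$, so the account has a surplus of at least
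\[
\frac{1}{3} - \frac{5}{6} h(R) + \frac{g_{R}}{2} = \delta(b(R)) + \frac{5}{6} \bigl( b(R) - h(R) \bigr) + \frac{g_{R}}{2} .
\]
Lemma~\ref{lem:layers}(a) gives $g_{R} \leq d(R)$.
Since $h(R) \leq b(R) < 2/5$, we also have $d(R) \leq \frac{5}{3} (b(R) - h(R))$.
Hence the surplus is at least
\begin{equation}\label{eq:surplus}
\delta(b(R)) + g_{R} .
\end{equation}

\textbf{A block $Q$, with the private regions of its vertices.}
Its credit is
\begin{align*}
& \sum_{v \in Q} \Bigl( \frac{5}{6} x_{v} + j_{v} \Bigl( \frac{5}{6} - \frac{5}{3} x_{v} \Bigr) \Bigr) - \frac{5}{3} \Bigl( \frac{2}{5} + (|Q| - 1) M_{Q} - x(Q) \Bigr) \\
& \qquad = \sum_{v \in Q} \gamma_{v} + 2 (|Q| - 1)\, \delta(M_{Q}) ,
\end{align*}
and its expected cost is $\sum_{v \in Q} \Pr[v \in Z]$.
If $Q = \{v\}$, then $j_{v} \geq 2$ and $p_{v} = 0$, so the credit suffices by Lemma~\ref{lem:vertex}.
If $|Q| \geq 2$, root $\Phi[Q]$ at a vertex $r$ with $x_{r} = M_{Q}$.
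The term $2(|Q| - 1)\,\delta(M_{Q})$ covers $\delta(x_{r})$.
By Lemma~\ref{lem:vertex}, the deficit of the account is then at most
\begin{equation}\label{eq:deficit}
\sum_{v \in Q \setminus \{r\}} \delta(x_{v}) + \sum_{v \in Q} \frac{p_{v}}{2} .
\end{equation}

It remains to pay the deficits~\eqref{eq:deficit} from the surpluses~\eqref{eq:surplus}.
For a non-root vertex $v$ of a block, let $R$ be the connector whose edge joins $v$ to its parent.
Different vertices receive different connectors.
Since $v \in N(R)$, we have $b(R) \leq x_{v}$ and so $\delta(x_{v}) \leq \delta(b(R))$.
Finally, Lemma~\ref{lem:layers}(b) gives
\[
\sum_{v \in B} \frac{p_{v}}{2} = \frac{\mathbb{E}[\,|W_{\theta}|\,]}{2} \leq \mathbb{E}[\,|\cC_{\theta}|\,] = \sum_{R \in \cC} g_{R} .
\]
Thus $\mathbb{E}[Y] \leq \Lambda$.
\end{proof}

\begin{lemma}\label{lem:derandom}
Every instance can be rounded in deterministic polynomial time.
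\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:good},~\ref{lem:feasible}, and~\ref{lem:size}, it suffices to find a choice in Step~\ref{step:round} with $Y \leq \mathbb{E}[Y]$.
We use conditional expectations.
Only the values of $\theta$ that are $0$ or a demand need to be considered.
Given $\theta$ and an initial part of the order, the conditional expectation of $Y$ is computed as follows.

Whether a stub is charged is determined once one of the two groups of its edge has been placed.
Before that, it is charged with probability $1/2$.
Whether the group of $v$ contains a charged stub is determined once this group, or a group containing one of the opposite stubs, has been placed.
Before that, the probability is $1 - 1/(j' + 1)$, where $j'$ is the number of such opposite groups.
So we can choose $\theta$, and then the groups one after another, without increasing the expectation.
\end{proof}

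\begin{theorem}\label{thm:main}
\textsc{SFVS} has a deterministic polynomial-time $5/2$-approximation algorithm.
Moreover, every $(G, S)$ has a solution of size at most $\frac{5}{2} \mathrm{LP}(G, S)$.
\end{theorem}

\begin{proof}
The second statement follows by rounding an optimal vector of the relaxation.

For the first, let $P_{k}$ be the polytope of all $x \in [0,1]^{V}$ that satisfy $x(V) \leq k$ and every density inequality.
Its defining inequalities have polynomial encoding length.
Given a separation oracle for such a polytope, the ellipsoid method finds a point in it, or reports that it is empty, in polynomial time~\cite{GLS}.

We run this method on $P_{k}$ for $k = 0, 1, \ldots, |V|$.
At a queried point $x$, we first test $x \in [0,1]^{V}$ and $x(V) \leq k$, and then apply Lemma~\ref{lem:derandom}.
If we obtain a violated inequality, we pass it to the ellipsoid method.
If we obtain a solution, it has size at most $\frac{5}{2} k$, and we output it and stop.
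A run that does not stop in this way has received a valid separating inequality for every query, so it proves that $P_{k}$ is empty.
By Lemma~\ref{lem:valid}, $P_{k}$ is non-empty when $k$ is the size of a smallest solution.
Hence the algorithm stops no later than at that value of $k$.
\end{proof}

The vector with all entries $1/2$ satisfies every density inequality.
For the complete graph on $n$ vertices with all edges special, the smallest solution has $n - 2$ vertices.
This gives the lower bound in the following statement.

\begin{corollary}
The integrality gap of the relaxation lies between $2$ and $5/2$.
\end{corollary}

\section{Algorithms for \textsc{SFVS} in Chordal Graphs}

A graph is \emph{chordal} if it has no induced cycle of length at least four.
A non-empty chordal graph has a \emph{simplicial} vertex, that is, a vertex whose closed neighbourhood is a clique~\cite{Dirac}.
In a chordal graph, a vertex set meets all cycles through $T$ if and only if it meets all triangles that contain a terminal~\cite{PRST}.
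These facts allow a direct use of the local-ratio technique, in the form used for \textsc{FVS} in~\cite{BBF}.

\begin{theorem}\label{thm:chordal}
\textsc{SFVS} in chordal graphs with non-negative vertex weights has a polynomial-time $2$-approximation algorithm.
\end{theorem}

\begin{proof}
We recursively compute an inclusion-minimal solution whose weight under $w$ is at most twice the optimum.
The empty graph is trivial.
A vertex that lies in no triangle with a terminal is discarded.
If a vertex $v$ has weight $0$, we solve $G - v$ and add $v$ only if it is needed.
Both operations preserve minimality and the ratio.

Otherwise, let $K$ be the closed neighbourhood of a simplicial vertex $u$.
Then $|K| \geq 3$, and $K$ contains a terminal $t$.
Define $w'(t) = |K| - 2$, $w'(v) = 1$ for $v \in K \setminus \{t\}$, and $w'(v) = 0$ elsewhere.
Every solution contains $t$ or all but at most one of the other vertices of $K$, so it has $w'$-weight at least $|K| - 2$.
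A minimal solution does not contain all of $K$, since $u$ would then be redundant.
So it has $w'$-weight at most $w'(K) - 1 = 2(|K| - 2)$.

Let $\varepsilon$ be the largest number with $w - \varepsilon w' \geq 0$, and recurse with these weights.
The returned minimal solution is a $2$-approximation for both $w - \varepsilon w'$ and $\varepsilon w'$, and hence for $w$.
The new weights vanish on some vertex, so the recursion has depth $\mathcal{O}(|V|)$.
\end{proof}

The ratio $2$ matches the lower bound, by the usual reduction from \textsc{Vertex Cover}.
Given a graph, turn its vertex set into a clique, and for each original edge add a terminal adjacent to its two endpoints.
The new graph is chordal, and every vertex cover is a solution.
Conversely, replacing each terminal of a solution by one of its neighbours gives a vertex cover that is no larger.
So a ratio below $2$ in chordal graphs would give the same ratio for \textsc{Vertex Cover}.

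\section{Conclusion}

We have shown that \textsc{SFVS} can be approximated within $5/2$ in general graphs and within $2$ in chordal graphs.
The general algorithm makes the graph without special edges connected, builds one tree from a hyperforest of regions, and pays for a randomized solution with the density inequality of that tree.

Two questions remain.
The first is whether the ratio $2$ can be reached in general graphs, and in particular whether the integrality gap of our relaxation is exactly $2$.
The second concerns weights.
Our analysis relies on the fact that any special edge can be destroyed at the price of one vertex.
With arbitrary weights that price is a minimum cut, and it would be interesting to know whether the ratio $5/2$ survives.

\end{document}
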